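# Multi-Embedding of Metric Spaces into Normed Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Embedding an $n$-point metric into $\ell_1$ or $\ell_2$ may require distortion $\Omega(\log n)$. Bartal and Mendel proposed to get around such bounds with multi-embeddings, in which a point has several representatives and only the lengths of paths must be preserved. For ultrametric targets the logarithm survives, and they asked whether $\ell_1$ or $\ell_2$ can do better.

We show that every $n$-point metric has a multi-embedding into $\ell_1$ of polynomial size and *constant* path distortion, whatever its aspect ratio. For $1<p<\infty$, the optimal path distortion into $\ell_p$ at polynomial size is $\Theta((\log n)^{1/\max\{2,p\}})$. In particular it is $\Theta(\sqrt{\log n})$ for Hilbert space. Constant path distortion is possible in a Banach space exactly when the space is not superreflexive.

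It follows that group Steiner tree and metrical task systems on arbitrary metrics reduce to $\ell_1$ metrics with a constant loss.

## 1 Introduction

Low-distortion embeddings let an algorithm replace an arbitrary metric by a geometric one. Bourgain [Bou85] showed that any $n$ points embed into $\ell_2$, and hence into $\ell_1$, with distortion $O(\log n)$. Expanders show that this is tight for every fixed $\ell_p$, $p<\infty$ [LLR95, Mat97]. Bartal and Mendel [BM04] observed that some applications need less than an embedding provides, and introduced the following notion.

**Definition 1 ([BM04]).** A *multi-embedding* of a metric space $M$ into a metric space $N$ is a surjection $f:N\to M$. Its *size* is $|N|$. It is *non-contractive* if $d_N(u,v)\ge d_M(f(u),f(v))$ for all $u,v\in N$. A multi-embedding into a normed space $Y$ is one with $N\subset Y$.

A *path* $\pi=\langle x_0,\dots,x_m\rangle$ is any finite sequence of points. Its length $\ell(\pi)$ is the sum of the distances between consecutive points.

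**Definition 2 ([BM04]).** A *lift* of $\pi$ is a path $\langle u_0,\dots,u_m\rangle$ in $N$ with $f(u_s)=x_s$ for all $s$. A non-contractive multi-embedding has *path distortion* at most $D$ if every path $\pi$ has a lift of length at most $D\,\ell(\pi)$.

With unlimited size, each path can be given a private copy. The difficulty is to serve all paths with polynomially many points.

Bartal and Mendel constructed such multi-embeddings into ultrametrics. Bartal [Bar21] later improved their path distortion to $O(\min\{\log n,\log\Delta\}/\varepsilon)$ at size $n^{1+\varepsilon}$, where $\Delta$ is the aspect ratio. For ultrametrics the logarithm is necessary, already for $n$ equally spaced points on a line [BM04]. Clan embeddings [FL21] and copy tree embeddings [HHZ21] are close relatives. Clan embeddings can have constant distortion at polynomial size, but that guarantee concerns pairs of points rather than whole paths.

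Bartal and Mendel asked whether the targets $\ell_1$ and $\ell_2$ allow better path distortion. To our knowledge, nothing below $O(\log n)$ was known for general metrics. Our main result removes the dependence on $n$ altogether.

**Theorem 1.** *Every $n$-point metric has a multi-embedding into $\ell_1$ of size at most $n^{13}$ and path distortion $O(1)$. The same holds with any non-superreflexive Banach space in place of $\ell_1$.*

**Theorem 2.** *Let $1<p<\infty$ and $q=\max\{2,p\}$. Every $n$-point metric has a multi-embedding into $\ell_p$ of size at most $n^{13}$ and path distortion $O((\log n)^{1/q})$.*

Theorem 2 is tight. For $q\ge2$ and $K\ge1$, call a normed space *$q$-uniformly convex with constant $K$* if all vectors $v,w$ satisfy
$$\tfrac12\left(\|v+w\|^q+\|v-w\|^q\right)\ge\|v\|^q+\|w/K\|^q .$$
For $1<p<\infty$, the space $\ell_p$ has this property with $q=\max\{2,p\}$ [BCL94]. Every superreflexive space has it for some finite $q$ after an equivalent renorming [Pis75].

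**Theorem 3.** *Let $Y$ be $q$-uniformly convex with constant $K$. For arbitrarily large $n$ there is an $n$-vertex graph such that, for every $\beta\ge1$, each multi-embedding of it into $Y$ of size at most $n^\beta$ has path distortion*
$$\Omega\!\left(\frac{(\log n)^{1/q}}{K\beta}\right).$$

Thus a Banach space admits multi-embeddings of all finite metrics with polynomial size and constant path distortion if and only if it is not superreflexive.

The idea of the construction is as follows. A representative records a clock, which measures the length travelled. For every scale $2^i$, it also records a rough position of the path at the moment the clock last crossed a multiple of $2^i$. Such a record is a vertex of a diamond graph, in which the path climbs at unit speed however many scales there are. Records of distant points are far apart unless the clock is close to a multiple of the relevant $2^i$, and a second, shifted clock covers that case. This gives size polynomial in $n$ and $\Delta$. To eliminate $\Delta$, we freeze all but $O(\log n)$ digits of the clock, and show that freezing and releasing digits costs only a constant times the length of the path.

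Several ingredients are borrowed. Telescoping ratios of ball sizes are used in [FRT04, KLMN05], and summing one bump per scale goes back to Assouad [Ass83]. Diamonds embed into $\ell_1$ by [GNRS04]. Cheeger and Kleiner [CK13] showed more generally that a suitable real-valued height function yields an embedding into $L_1$, and our clock plays the role of such a function. Diamonds are also the classical obstruction to ordinary embeddings into uniformly convex spaces [NR03, JS09]. That argument does not survive duplication of points, so Theorem 3 combines uniform convexity with an encoding argument.

Logarithms are base $2$, and $B(x,r)$ is a closed ball.

## 2 Applications

In the group Steiner tree problem (GST), one seeks a cheapest tree that meets each of $k$ given sets of points. In a metrical task system (MTS), an online algorithm moves among the points and pays for its movement and for the task costs at its positions.

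Suppose $M$ has a multi-embedding into $N$ with path distortion $D$. Bartal and Mendel [BM04, Section 2] proved that an $r$-competitive MTS algorithm on $N$ gives a $Dr$-competitive one on $M$. They also proved that an $r$-approximation for GST on $N$ gives a $2Dr$-approximation on $M$.

**Corollary 4.** *Suppose GST has a polynomial-time $r(n,k)$-approximation on $n$-point $\ell_1$ metrics given by their distance matrices, where $r$ is nondecreasing in $n$. Then it has a polynomial-time $O(r(n^{13},k))$-approximation on all $n$-point metrics. The analogous statement holds for the competitive ratio of MTS.*

*Proof.* The representatives constructed in Section 3 can be listed in time polynomial in the input size. Their $\ell_1$ distances are given by explicit formulas in Section 4. Apply Theorem 1 and the reductions above. ∎

Theorem 2 and the Johnson–Lindenstrauss lemma [JL84] similarly reduce both problems to Euclidean space of dimension $O(\log n)$, at a loss of $O(\sqrt{\log n})$. These statements are reductions, and we do not claim an improved ratio for either problem.

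## 3 Multi-Embedding into Products of Diamonds

A *dyadic interval* is one of the form $[j2^i,(j+1)2^i]$ with integers $i,j\ge0$. Fix a finite set of labels. A vertex of the *diamond* $\mathsf D_m$ consists of a *height* $t\in\{0,\dots,2^m\}$ and a label for each dyadic interval $J\subseteq[0,2^m]$ that has $t$ in its interior. Two vertices *disagree* at $J$ if both have labels at $J$ and these labels differ. They are adjacent if their heights differ by one and they disagree nowhere.

This is the usual diamond graph, with one branch per label. A path between different branches must pass through an end of the branches. Hence, for vertices $v,v'$ of heights $t,t'$,
$$
d(v,v')=\begin{cases}|t-t'| & \text{if they disagree nowhere,}\\ \min\{t+t'-2a,\;2b-t-t'\} & \text{if $[a,b]$ is the largest interval where they disagree.}\end{cases}\tag{1}
$$
In particular, the diameter is $2^m$ and $d(v,v')\ge|t-t'|$. A disagreement at $J$ implies $d(v,v')\ge\operatorname{dist}(t,\partial J)$.

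We also use a greedy choice of centers in a finite metric space. Go through the balls of radius $\rho$ in order of decreasing cardinality, and keep each one that is disjoint from those already kept. Call the centers of the kept balls *$\rho$-centers*. Then
$$\text{every $x$ is within $2\rho$ of a $\rho$-center $c$ with } |B(c,\rho)|\ge|B(x,\rho)|.\tag{2}$$

The next theorem is the common source of Theorems 1 and 2.

**Theorem 5.** *Let $M$ be an $n$-point metric, scaled so that its nonzero distances are at least $1000$. There are finitely many spaces $(P_j,d_j)$, each a real line or a diamond with label set $M\cup\{\bot\}$, a set $N\subset\prod_jP_j$ of at most $n^{13}$ points, and a surjection $f:N\to M$ such that:*

*(a) $\max_j d_j(u,v)\ge d(f(u),f(v))/320$ for all $u,v\in N$;*

*(b) every path $\pi$ has a lift of length $O(\ell(\pi))$ in the metric $\sum_jd_j$;*

*(c) each diamond coordinate of each $u\in N$ has at most $2\log n$ labels other than $\bot$.*

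*Proof.* Choose $H$ so that the diameter of $M$ is at most $2^{H-1}$. The integers $0,\dots,H$ are called *levels*.

**Labels.** Let $A_i(x)$ be the set of $2^i$-centers $c$ with $d(c,x)\le10\cdot2^i$ and $|B(c,2^i)|\ge|B(x,2^i)|$. Their balls are disjoint and lie in $B(x,2^{i+4})$, so
$$\prod_i|A_i(x)|\le\prod_i\frac{|B(x,2^{i+4})|}{|B(x,2^i)|}\le n^4 .$$
Let $c_i(y)$ be a $2^i$-center whose ball is largest among the $2^i$-centers within $6\cdot2^i$ of $y$. By (2),
$$d(x,y)\le4\cdot2^i\quad\Longrightarrow\quad c_i(y)\in A_i(x).\tag{3}$$

**Quiet levels.** Level $i$ is *quiet* at $x$ if
$$|B(x,2^j)|\le2^{(j-i)/2}\,|B(x,2^i)|\qquad\text{for all integers } j\ge i.$$
Level $H$ is quiet everywhere.

At most $2\log n$ levels are not quiet at a given $x$. To see this, put $\phi(i)=\log|B(x,2^i)|$. Take the least non-quiet level $i$, and an integer $j>i$ with $j-i<2(\phi(j)-\phi(i))$. Remove the levels $i,\dots,j-1$ and repeat. The removed ranges are disjoint, and $\phi$ is nondecreasing with values in $[0,\log n]$, which gives the bound.

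**States.** A *state* consists of the following data.

1. A point $x\in M$.
2. A set $F$ of *frozen* levels, containing every level that is quiet at $x$. For $b\in F$, let $b^-$ be the next smaller element of $F$, or $-1$ if there is none.
3. For each $b\in F$, a *clock* $t_b\in[0,2^b)$ that is a multiple of $2^{b^-+1}$.
4. For each level $i$, two labels $\lambda_i^0,\lambda_i^1\in A_i(x)$.

Given $x$, there are at most $n^2$ choices of $F$. The clocks have one binary digit per unfrozen level, which gives at most $n^2$ choices. The labels give at most $n^8$ choices. So there are at most $n^{13}$ states.

A state has two kinds of coordinates.

- For each level $i$ and each $c\in M$ there is a real coordinate. It equals $2^i$ if $i\in F$ and $\lambda_i^0=c$, and $0$ otherwise.
- For each level $b$ and each $\epsilon\in\{0,1\}$ there is a coordinate in $\mathsf D_{b+1}$. If $b\notin F$, it is the vertex of height $0$. If $b\in F$, its height is $t_b^\epsilon=t_b+\epsilon\lfloor2^b/3\rfloor$. Its label at an interval of length $2^i$ is $\lambda_i^\epsilon$ if $b^-<i<b$, and $\bot$ otherwise.

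Let $N$ be the set of resulting vectors, and let $f$ return the point $x$. Property (c) is immediate. The following argument proves (a), and also shows that $f$ is well defined.

**Non-contraction.** Take two states with points $x\ne x'$, and mark the data of the second with primes. Let $i$ be the largest integer with $20\cdot2^i<d(x,x')$. Then $5\le i<H$, $d(x,x')\le40\cdot2^i$, and $A_i(x)\cap A_i(x')=\emptyset$. It suffices to find a coordinate in which the two states are at least $2^i/8$ apart.

If $i\in F\cup F'$, or if $F$ and $F'$ differ at a level above $i$, then a real coordinate differs by at least $2^i$.

Otherwise, let $b$ be the least frozen level above $i$. It is the same in both states. If $|t_b-t'_b|\ge2^i/8$, we are done by (1). Suppose not. The number $\lfloor2^b/3\rfloor$ is at distance at least $2^i/3-1$ from $2^i\mathbb Z$. So for some $\epsilon$,
$$\operatorname{dist}(t_b^\epsilon,2^i\mathbb Z)\ge2^i/6-1/2>2^i/8 .$$
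The two heights in coordinate $(b,\epsilon)$ are then interior to the same dyadic interval of length $2^i$. The labels there lie in $A_i(x)$ and $A_i(x')$, so they differ, and (1) applies again.

**Episodes.** We turn to (b). Fix a path $\pi=\langle x_0,\dots,x_m\rangle$. We may assume that consecutive points are distinct.

For each level $i$ separately, scan the path from left to right. An *episode* starts at the first index $s$, not in an earlier episode of this level, such that $i$ is quiet at $x_s$. Call $x_s$ its *origin*. The episode lasts as long as the path stays within $2^i$ of the origin. It is *complete* if the path eventually leaves this ball. Its *steps* are those from the origin up to and including the exit step. Different episodes of one level have disjoint sets of steps.

The key estimate is that, summing over the episodes of all levels,
$$\sum_{\text{complete episodes}}2^{\text{level}}\le24\,\ell(\pi).\tag{4}$$

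For a step $e$ of length $|e|$, let $\mu(e)$ be the least level $j$ such that $2^j\ge|e|$ and the start of $e$ is within $2^j$ of a point at which $j$ is quiet. Fix such a point $y_e$. If $e$ belongs to an episode of level $i$ and $2^i\ge|e|$, then $\mu(e)\le i$.

Consider a complete episode of level $i$ with origin $z$. Call one of its steps *small* if $\mu(e)\le i-10$. From the balls $B(y_e,2^{\mu(e)})$ of the small steps, greedily choose disjoint ones in order of decreasing radius. Call them $B(y_l,2^{j_l})$. Every small step has both ends within $4\cdot2^{j_l}$ of some $y_l$.

The chosen balls lie in $B(z,2^{i+1})$, which in turn lies in each $B(y_l,2^{i+2})$. Since $j_l$ is quiet at $y_l$,
$$|B(y_l,2^{j_l})|\ge2^{(j_l-i-2)/2}\,|B(z,2^{i+1})|.$$
Disjointness gives $\sum_l2^{j_l/2}\le2^{(i+2)/2}$. As $j_l\le i-10$, it follows that $\sum_l2^{j_l}\le2^{i-4}$.

Associate with each step of the episode the interval between the values of $d(z,\cdot)$ at its ends. These intervals cover $[0,2^i]$. Those of the small steps cover a set of measure at most $8\sum_l2^{j_l}\le2^{i-1}$. Hence
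$$\sum_{e\text{ not small}}\min\{|e|,2^i\}\ge2^{i-1}.$$
A step $e$ occurs in such a sum at most once per level, and only if $2^i<|e|$ or $\mu(e)\le i<\mu(e)+10$. Its total contribution is therefore at most $2|e|+10|e|$. This proves (4).

**The lift.** Let $F_s$ be the set of levels that have an episode containing the index $s$. It contains every level that is quiet at $x_s$.

The *critical level* $k_s$ of the step from $x_{s-1}$ to $x_s$ is the largest of the following: $\lceil\log d(x_{s-1},x_s)\rceil$, the levels of episodes that start at $s$, and the levels of episodes whose last index is $s-1$. Level $H$ has a single episode, so $k_s<H$. Each level has at most one incomplete episode. By (4),
$$\sum_s2^{k_s}\le50\,\ell(\pi)+2^{H+1}.\tag{5}$$

The state at index $s$ has point $x_s$ and frozen set $F_s$. At a frozen level $i$, both labels equal $c_i(z)$, where $z$ is the origin of the current episode. Initially all clocks are $0$ and all labels at level $i$ are $c_i(x_0)$.

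At step $s$, write $k=k_s$ and let $b$ be the least element of $F_s$ above $k$. The sets $F_{s-1}$ and $F_s$ agree above $k$. Update the state as follows.

- Set the clocks of the frozen levels at most $k$ to zero. Keep the clocks of the levels above $b$.
- *Advance* $t_b$ to the least multiple of $2^{k+1}$ that is at least $t_b+2^k$. The increase lies between $2^k$ and $3\cdot2^k$. If the result is at least $2^b$, *wrap* the clock by setting it to zero.
- For an unfrozen level $i$, *refresh* $\lambda_i^\epsilon$ to $c_i(x_s)$ if $i\le k$. Also refresh it if $k<i<b$ and either the clock wraps or $\lfloor t_b^\epsilon/2^i\rfloor$ changes. Keep the other labels of unfrozen levels.

The clocks have the required divisibility, since $b^-\le k$. The labels of frozen levels lie in $A_i(x_s)$ by (3). It remains to check the labels of unfrozen levels.

Consider a label at an unfrozen level $i$, last set at index $s'\le s$. All steps between $s'$ and $s$ have critical level below $i$. So the least frozen level above $i$, call it $b$, is constant during this period. The clock $t_b$ has increased by less than $2^i$ in total. Thus the steps that advanced it satisfy $\sum2^k<2^i$, and each of them has length at most its $2^k$.

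Any maximal block of the remaining steps takes place within a single episode of level $b^-$. It therefore stays within $2\cdot2^{b^-}$ of its starting point. If the block follows an advancing step, then $b^-$ is at most the critical level of that step. If it starts at $s'$, then $b^-<i$. Consequently
$$d(x_{s'},x_s)\le2^i+3\sum2^k\le4\cdot2^i,$$
and (3) shows that the label lies in $A_i(x_s)$. So we have defined a lift.

**The length of the lift.** Consider one step, with $k$ and $b$ as in the update rule. The coordinates of levels at most $k$ move by $O(2^k)$ in total, by a geometric sum. Among the remaining coordinates, only $(b,0)$ and $(b,1)$ can change.

Suppose the clock does not wrap. A dyadic interval that has both the old and the new height in its interior has length greater than $2^k$, and its label was not refreshed. By (1), each of the two coordinates moves by exactly the increase of the clock, which is at most $3\cdot2^k$.

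If the clock wraps, each of the two coordinates moves by at most $2^{b+1}$. We charge this to the increases of this clock since it was last zero, which sum to at least $2^b$. Each increase is charged at most once.

By (5), the lift has length at most $C\ell(\pi)+C2^H$ for a universal constant $C$. To remove the additive term, apply this bound to the path that traverses $\pi$ back and forth $j$ times. One traversal receives a lift of length at most $C\ell(\pi)+C2^H/j$. Since $\pi$ has finitely many lifts, letting $j\to\infty$ proves (b). ∎

## 4 Multi-Embedding into Normed Spaces

We now place the factors of Theorem 5 in the target space. In each case, a final scaling by a constant makes the multi-embedding non-contractive.

*Proof of Theorem 1.* We first recall an embedding of $\mathsf D_m$ into $\ell_1$. For every dyadic interval $J$ with $|J|\ge2$, and every labelling of $J$ and its ancestors, toss an independent fair coin that selects one half of $J$.

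Given a vertex $v$ of height $t$, start with $J=[0,2^m]$. While $t$ is interior to $J$, replace $J$ by the half selected by the coin for $J$ and the labels of $v$. At the end, put $\chi(v)=1$ if $\max J\le t$, and $\chi(v)=0$ otherwise. Conditioned on reaching an interval $J$ that contains $t$, the mean of $\chi(v)$ is the relative position of $t$ in $J$.

If $v,v'$ disagree nowhere and $t\le t'$, then $\chi(v)\le\chi(v')$. Hence
$$2^m\,\mathbb E|\chi(v)-\chi(v')|=|t-t'|.$$
Otherwise, let $J$ be the largest interval where they disagree, and let $\theta,\theta'$ be the relative positions of $t,t'$ in $J$. The outputs are equal unless $J$ is reached. This happens with probability $|J|/2^m$, and then the outputs are independent. So
$$2^m\,\mathbb E|\chi(v)-\chi(v')|=|J|\,(\theta+\theta'-2\theta\theta').$$
By (1), this lies between $d(v,v')/2$ and $d(v,v')$. Applying $v\mapsto2^m\chi(v)$ to every diamond factor and taking the $\ell_1$-sum proves the first assertion.

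Now let $Y$ be non-superreflexive. Ostrovskii and Randrianantoanina [OR17] proved that every diamond, with any finite number of branches, embeds into every non-superreflexive Banach space with distortion at most $9$. Subspaces of $Y$ of finite codimension are again non-superreflexive.

Embed the factors $P_j$ one at a time into finite-dimensional subspaces $Y_j$. After step $j$, choose finitely many norm-one functionals that compute the norm on $Y_1+\dots+Y_j$ within a factor of $2$. Place all later subspaces in their common kernel. Then for $y_j\in Y_j$,
$$\tfrac14\max_j\|y_j\|\le\Big\|\sum_jy_j\Big\|\le\sum_j\|y_j\|.$$
The sum of the embeddings has constant path distortion by (a) and (b). ∎

*Proof of Theorem 2.* Finite subsets of $\ell_2$ embed into $\ell_p$ with constant distortion, so assume $p\ge2$.

Map a diamond vertex $v$ of height $t$ to $\psi(v)=(t,\psi_1(v),\psi_2(v),\dots)$. If $v$ has a label $\lambda\ne\bot$ at an interval of length $2^i$, put $\psi_i(v)=\operatorname{dist}(t,2^i\mathbb Z)\,e_\lambda$, where $e_\lambda$ is a standard basis vector. Otherwise put $\psi_i(v)=0$.

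Each $\psi_i$ changes by at most $1$ along an edge. By (c), any two vertices that occur as coordinates of points of $N$ therefore satisfy
$$\|\psi(v)-\psi(v')\|_p\le(1+4\log n)^{1/p}\,d(v,v').$$

Conversely, $\|\psi(v)-\psi(v')\|_\infty\ge d(v,v')/3$. This is clear if the vertices disagree nowhere. Otherwise, let $J$ be the largest interval where they disagree, and assume that the label of $v$ there is not $\bot$. Then one coordinate differs by $|t-t'|$ and another by $\operatorname{dist}(t,\partial J)$. By (1), $d(v,v')\le|t-t'|+2\operatorname{dist}(t,\partial J)$.

Apply $\psi$ to every diamond factor, take the $\ell_p$-sum of all factors, and use (a) and (b). ∎

For unweighted graphs the lift can start at any representative and proceed one step at a time. The map $f$ is then a Lipschitz quotient in the sense of [BJLPS99].

**Proposition 6.** *For every connected unweighted $n$-vertex graph $G$, there are a set $N\subset\ell_1$ of size $n^{O(1)}$ and a non-contractive surjection $f:N\to G$ with the following property. For all $u\in N$ and $y\in G$, some $v\in f^{-1}(y)$ satisfies $\|u-v\|_1=O(d(f(u),y))$.*

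*Proof.* Give the edges length $2^{10}$, and choose $H$ as before with $2^H=O(n)$. Glue four copies of $\mathsf D_H$ end to end into a ring, with heights taken modulo $2^{H+2}$.

A state now consists of a vertex $x$, one clock $t$ modulo $2^{H+2}$, and labels $\lambda_i^0,\lambda_i^1\in A_i(x)$. There are $O(n^{10})$ states. The two coordinates of a state are the ring vertices of heights $t$ and $t+\lfloor2^H/3\rfloor$, carrying the labels $\lambda^0$ and $\lambda^1$ respectively. The last case of the non-contraction argument applies, with cyclic distance between clocks.

Start at any $x$ with $t=0$ and labels $c_i(x)$. When crossing an edge, add $2^{10}$ to $t$ and refresh the labels whose dyadic intervals change. A label of level $i$ is kept only while the path travels less than $2^i$, so it stays valid by (3). Each coordinate moves by $2^{10}$.

Let $N$ be the image of the reachable states. Every such state can be continued along a shortest path to $y$. Finally, the ring is series-parallel, so it embeds into $\ell_1$ with constant distortion [GNRS04]. ∎

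We close this section with the lower bound. Uniform convexity forces a short lift to be nearly straight at many scales. A nearly straight lift in a small set has a description too short to encode a random path.

*Proof of Theorem 3.* Let $M$ be the diamond $\mathsf D_h$ with two labels, and put $T=2^h$. Then $h\le\log n\le3h$. Let $f:N\to M$ have path distortion $D$, where $N\subset Y$ and $|N|\le n^\beta$.

Choose independent uniform labels $\xi_J$ for all dyadic $J\subseteq[0,T]$ with $|J|\ge2$. They determine a path $\gamma(0),\dots,\gamma(T)$ in $M$, where $\gamma(t)$ has height $t$ and carries these labels. For each $\xi$, fix a lift $y(0),\dots,y(T)$ of length at most $DT$.

The *chord* of a dyadic interval $I$ is the affine function that agrees with $y$ at the ends of $I$. Let $\operatorname{dev}(I)$ be the largest distance between $y$ and this chord at integer times in $I$.

Let $R=2^r$ be the least power of two that is at least $1000\beta$. We may assume $r\le h/2$, since otherwise the claimed bound follows from $D\ge1$. Put $\rho_I=|I|/(64R)$. Call $I$ *flat* if $|I|\ge2R$ and $\operatorname{dev}(I)\le\rho_I$. Choose $t$ uniformly from $\{0,\dots,T-1\}$, and let $Z$ be the number of flat intervals containing $[t,t+1]$. We bound $\mathbb EZ$ from both sides.

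**Many intervals are flat.** Fix $\xi$. Call a dyadic interval $J$ *fast* if the lift has length greater than $2D|J|$ on it. The maximal fast intervals have total length at most $T/2$. On each such interval $J$ the lift has length at most $4D|J|$, because the parent of $J$ is not fast. Call an interval *slow* if it is not contained in a fast one.

For slow $J$ with $|J|\ge2$, let $\eta_J|J|$ be the distance between $y$ and the chord at the midpoint of $J$. For a maximal fast $J$, put $\eta_J=\operatorname{dev}(J)/|J|\le4D$. For all other $J$, put $\eta_J=0$.

If the chord of a slow $J$ has slope $v$, the chords of its halves have slopes $v\pm w$ with $\|w\|=2\eta_J$. Sum the uniform convexity inequality over the slow intervals with weights $|J|$. The sum telescopes to the maximal fast intervals and the slow unit intervals, where the slopes have norm at most $4D$. Thus
$$\sum_{J\text{ slow}}|J|\,(2\eta_J/K)^q\le(4D)^qT,\qquad\text{and so}\qquad\sum_J|J|\,\eta_J^q\le(6KD)^qT .$$

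Comparing the chords along a descending chain of intervals gives, for slow $I$,
$$\frac{\operatorname{dev}(I)}{|I|}\le\sum_{k\ge0}2^{-k}\max\{\eta_J:J\subseteq I,\ |J|=2^{-k}|I|\}.$$
By Minkowski's inequality,
$$\Big(\frac1T\sum_{I\text{ slow}}|I|\Big(\frac{\operatorname{dev}(I)}{|I|}\Big)^q\Big)^{1/q}\le\sum_{k\ge0}2^{-k(1-1/q)}\cdot6KD\le24KD .$$

There are $h-r$ dyadic intervals of length at least $2R$ containing $[t,t+1]$. With probability at least $1/2$, all of them are slow. The expected number of them that are slow but not flat is at most $(64R\cdot24KD)^q$. Therefore
$$\mathbb EZ\ge h/4-(1536\,KRD)^q.\tag{6}$$

**Few intervals are flat.** In this part, dyadic intervals are taken half-open when we count their integer points. For every dyadic $I$ with $|I|\ge2R$, choose uniform integer times $\tau_I$ and $\tau'_I$ in its first and last quarters, independently of $\xi$ and $t$. We describe a prefix-free encoding of $\xi$ for a decoder that knows $t$ and all these times. Balls and centers are taken in $N$.

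First send at most $h$ bits that indicate which intervals containing $[t,t+1]$ are flat. Process those intervals from largest to smallest. For each such $I$, send the $\rho_I$-centers that (2) assigns to $y(\tau_I)$ and $y(\tau'_I)$.

The decoder forms the affine function $L_I$ that takes these two values at these two times. At both times, $L_I$ is within $3\rho_I$ of the chord. The times lie in the outer quarters of $I$, so $L_I$ is within $6\rho_I$ of the chord throughout $I$. Hence it is within $7\rho_I$ of $y$ on $I$.

The centers are encoded as follows. Let $I^+$ be the smallest flat interval strictly containing $I$. For $\tau\in\{\tau_I,\tau'_I\}$, the decoder already knows $z=L_{I^+}(\tau)$. The center $c$ to be sent satisfies
$$B(c,\rho_I)\subseteq B(z,9\rho_{I^+})\subseteq B(y(\tau),16\rho_{I^+}).$$
If $I^+$ does not exist, read both larger balls as $N$. The balls of distinct centers are disjoint. By Kraft's inequality, $c$ can be sent in $\lceil\log(|B(z,9\rho_{I^+})|/|B(c,\rho_I)|)\rceil$ bits. By (2), this is at most $1+\kappa_I(y(\tau))$, where
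$$\kappa_I(u)=\log\frac{|B(u,16\rho_{I^+})|}{|B(u,\rho_I)|}.$$

For fixed $u$ and $\tau$, the sum of $\kappa_I(u)$ over the flat intervals containing $\tau$ is at most $5\log|N|$, because each doubling of the radius is counted at most five times. So for fixed $\xi$,
$$\mathbb E\sum_{\text{flat }I\ni t}\kappa_I(y(\tau_I))\le\frac4T\sum_{\tau=0}^{T-1}\ \sum_{\text{flat }I\ni\tau}\kappa_I(y(\tau))\le20\log|N|.$$
The same bound holds for $\tau'_I$. The message so far has expected length at most $3h+40\log|N|\le123\beta h$.

From $L_I$ the decoder recovers $\xi_J$ for each of the $R$ dyadic intervals $J\subset I$ of length $|I|/R=64\rho_I$. Let $s$ be the midpoint of $J$. The decoder picks any $u\in N$ within $7\rho_I$ of $L_I(s)$ such that $f(u)$ has height $s$. Such a point exists, namely $y(s)$. By non-contraction, $d(f(u),\gamma(s))\le14\rho_I<|J|$. By (1), the label of $f(u)$ at $J$ is $\xi_J$.

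This recovers $RZ$ distinct bits of $\xi$. Send the remaining bits directly. The expected length of a prefix-free encoding is at least the entropy of $\xi$, so $R\,\mathbb EZ\le123\beta h$. Hence $\mathbb EZ\le h/8$. Together with (6), this gives
$$D\ge\frac{(h/8)^{1/q}}{1536\,KR}.$$
Since $R<2000\beta$ and $h\ge(\log n)/3$, the theorem follows. ∎

## 5 Discussion

Theorems 1–3 determine the order of the path distortion at polynomial size for every $\ell_p$ with $1\le p<\infty$. The trade-off with size remains open. We did not optimize the exponent $13$. The clocks alone use a polynomial number of values, so size $n^{1+\varepsilon}$ with constant path distortion in $\ell_1$ seems to need another idea. It would also be interesting to know whether polynomial size allows path distortion $1+\varepsilon$ in $\ell_1$.

For Hilbert space, Theorem 3 shows that constant path distortion requires size $n^{\Omega(\sqrt{\log n})}$. We do not know whether this size suffices for all metrics.

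Finally, the host space of Theorem 5 has much more structure than a general subset of $\ell_1$. Finding algorithms that exploit it is a natural next step.
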